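\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\Af{\mathbb{A}}
\def\mc{\mathcal}
\def\mf{\mathfrak}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\title[Moduli of toric principal bundles]{Projective schemes as moduli spaces of toric principal bundles with a fixed structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M25, 14D20. Secondary: 14L30}
\keywords{Equivariant bundles, principal bundles, toric varieties, stability, Murphy's law.}

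\begin{abstract}
Fix a split reductive group $G$ having a simple factor of rank at least two. We prove that every projective scheme over $\ZZ$, and every affine scheme of finite type over $\ZZ$, is isomorphic to a moduli space of stable torus equivariant principal $G$--bundles on a smooth projective toric fourfold. No smooth factor is added to the given scheme, and no characteristic is excluded. If all simple factors of $G$ have rank one, then the corresponding moduli stacks are smooth. We deduce a universality theorem for stable principal $G$--bundles, without equivariant structure, on toric sixfolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective toric variety with torus $T$, and let $G$ be a split reductive group. A $T$--equivariant principal $G$--bundle on $X$ will be called a toric principal $G$--bundle. Klyachko described toric vector bundles by filtrations indexed by the rays of the fan \cite{Kly}. Biswas, Dey and Poddar carried this over to principal bundles by Tannakian methods \cite{BDP}, and Kaveh and Manon gave a description by piecewise linear maps to the Tits building \cite{KM}. Stability of these bundles is studied in \cite{DKBDP}. Their framed moduli spaces were constructed by Payne for ${\rm GL}(r)$ \cite{Pay}, and recently by Huang and Kaveh for reductive groups \cite{HK}.

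It is then natural to ask which spaces occur as the answer to this classification problem. Payne showed that framed toric vector bundles of rank three on smooth quasi-affine toric varieties satisfy Murphy's law in the sense of Vakil \cite{Vak}: every singularity of finite type over $\ZZ$ appears, up to smooth morphisms. N{\o}dland obtained the same conclusion on smooth projective toric varieties \cite{Nod}. Both proofs rest on the Mn\"ev--Sturmfels theorem about points and lines in a projective plane. They give local statements, and the dimension of the toric variety grows with the singularity.

We give a global answer for every reductive group. Suppose that $G$ has a simple factor of rank at least two, and let $Z$ be any projective scheme over $\ZZ$. We construct a polarized smooth toric fourfold, and a type of equivariant bundles on it, for which semistability equals stability and the moduli space of stable toric principal $G$--bundles is isomorphic to $Z$ (Theorem \ref{main}). Affine schemes are obtained as well. This includes vector bundles of rank three. It also includes the groups of types $B_2$ and $G_2$, whose buildings have no projective plane as a residue. The hypothesis on $G$ is necessary (Theorem \ref{rankone}). After passing to a toric sixfold, the equivariant structure may be forgotten (Theorem \ref{ordinary}).

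The proof has three steps. First, any finite graph of conditions on the relative positions of Borel subgroups is realized by a fan of dimension four (Lemma \ref{realize}). Next, we write bilinear equations as products of commutators in a maximal unipotent subgroup, and express these by such a graph (Lemma \ref{encode}). This takes the place of von Staudt's constructions. It requires no general position and creates no extra parameters. Finally, we give equal weight to all chambers of certain apartments. Stability then removes exactly the points that must be removed to pass from an affine cone to a projective scheme (Lemma \ref{weights}).

The use of a fixed frame to obtain isomorphisms of schemes, instead of stable equivalences, occurs in the work of Kapovich and Millson on arrangements \cite{KaM}. Statements of the form ``every projective variety is a moduli space'' are known for representations of quivers; see \cite{Rei}, where the Veronese embedding is used as it is here.

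In characteristic zero the theorem is false on toric surfaces (Remark \ref{dimension}). We do not know whether it holds on threefolds.

\section{Families of toric principal bundles}

Throughout, $G$ is a split reductive group scheme over $\ZZ$, with split maximal torus $H$, Borel subgroup $B=HU$, center $Z(G)$ and Weyl group $W$. The longest element of $W$ is $w_0$. For a root $\gamma$, let $u_\gamma:\GG_a\to U_\gamma$ be a parametrization of its root subgroup. For a cocharacter $\lambda$, let $P(\lambda)$ be the parabolic subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ is regular at $t=0$.

Let $\Sigma$ be a smooth complete fan in a lattice $N$ of rank $n$, and let $X$ be its toric scheme over $\ZZ$. The primitive generator of a ray $\rho$ is denoted by $e_\rho$, and its divisor by $D_\rho$.

\begin{defn}
A {\it type} $\psi$ is a collection of homomorphisms $\psi_\sigma:T\to H$, one for each maximal cone $\sigma$, whose restrictions to the cocharacters in any common face are $W$--conjugate. A toric principal $G$--bundle on $X_S$ has type $\psi$ if, at every geometric point of $S$, the action of $T$ on the fiber over the fixed point of $X_\sigma$ is given by a conjugate of $\psi_\sigma$. A {\it framing} is a trivialization along the identity section of $T\subset X$.
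\end{defn}

For vector bundles, fixing the type means fixing the equivariant Chern classes. Let $M(\psi)$ be the functor of isomorphism classes of framed bundles of type $\psi$. Framed bundles have no automorphisms, so $M(\psi)$ is an \'etale sheaf. The stack of toric principal $G$--bundles of type $\psi$ is $\mc M(\psi)=[M(\psi)/G]$.

We need the classification of \cite{BDP,KM} over an arbitrary base, so we include a proof for smooth fans. Let $E_\sigma$ be the bundle $X_\sigma\times G$ with the action $t(x,g)=(tx,\psi_\sigma(t)g)$.

\begin{lemma}\label{local}
A bundle $E$ of type $\psi$ on $X_S$ is, \'etale locally on $S$, equivariantly isomorphic to $E_\sigma$ over $X_\sigma$.
\end{lemma}

\begin{proof}
\'Etale locally, the restriction of $E$ to the fixed section is given by a homomorphism $T\to G$. The scheme of elements conjugating it to $\psi_\sigma$ is smooth \cite[Exp.~XI, \S5]{SGA3} and has nonempty fibers. So we may assume that $S$ is affine and that $E$ and $E_\sigma$ are equivariantly isomorphic along the fixed section.

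Write $(X_\sigma)_S=\Spec R$, where $R=\mc O(S)[t_1,\dots,t_n]$, and put $\mf m=(t_1,\dots,t_n)$. The scheme of isomorphisms between the two principal bundles is $\Spec R'$ for a smooth $R$--algebra $R'$. Both rings are graded by the characters of $T$, and we have a graded $R$--algebra map $R'\to R/\mf m$.

By smoothness, a graded map $R'\to R/\mf m^k$ lifts to an $R$--algebra map $f:R'\to R/\mf m^{k+1}$. For homogeneous $a$, let $f_0(a)$ be the component of $f(a)$ of degree $\deg a$. The other components lie in the square zero ideal $\mf m^k/\mf m^{k+1}$. Comparing degrees in $f(ab)=f(a)f(b)$ shows that $f_0$ is again an $R$--algebra lift. Thus there are compatible graded maps for all $k$. Each graded piece of $R$ equals that of $R/\mf m^k$ for large $k$. We obtain a graded map $R'\to R$, which is the required isomorphism.
\end{proof}

For a ray $\rho\subset\sigma$, let $F_\rho$ be the scheme of parabolic subgroups conjugate to $P(\psi_\sigma(e_\rho))$. It does not depend on $\sigma$. Put
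$$
Q_\sigma=\bigcap_{\rho\subset\sigma}P(\psi_\sigma(e_\rho)),
$$
and regard $G/Q_\sigma$ as a subsheaf of $\prod_{\rho\subset\sigma}F_\rho$.

\begin{lemma}\label{flags}
The functor $M(\psi)$ is the subfunctor of $\prod_\rho F_\rho$ defined by the conditions $(x_\rho)_{\rho\subset\sigma}\in G/Q_\sigma$ for all maximal cones $\sigma$.
\end{lemma}

\begin{proof}
An equivariant automorphism of $E_\sigma$ is determined by its value $g$ at the identity of $T$. The condition on $g$ is that $\psi_\sigma(t)g\psi_\sigma(t)^{-1}$ be regular on $X_\sigma$. This may be checked in each variable $t_i$ separately, and it says that $g\in Q_\sigma$. By Lemma \ref{local}, framed bundles on $X_\sigma$ are therefore parametrized by $G/Q_\sigma$.

Framed bundles on $X_\sigma$ and $X_{\sigma'}$ are canonically identified over $T$. By the same computation, this identification extends to an isomorphism over $X_{\sigma\cap\sigma'}$ if and only if their parabolic subgroups agree for each common ray.
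\end{proof}

Let $V$ be a representation of $G$ over a field. A point $x_\rho=P(\lambda)$, with $\lambda$ conjugate to $\psi_\sigma(e_\rho)$, determines a filtration of $V$. For $0\ne v\in V$, let $\wt_\rho(v)$ be the least weight of $\lambda$ that occurs in $v$. The framing trivializes the associated bundle $E(V)$ over $T$. In the model $E_\sigma$, the constant section $v$ becomes $\psi_\sigma(t)v$. Hence a rational section $\sum_m v_mt^m$, where $m$ runs over finitely many characters of $T$ and $v_m\neq 0$, has order
\begin{equation}\label{order}
\min_m\big(\langle m,e_\rho\rangle+\wt_\rho(v_m)\big)
\end{equation}
along $D_\rho$.

\section{Stability}

In this section we work over an algebraically closed field $k$ of any characteristic. Let $A$ be an ample divisor on $X$, and put $d_\rho=D_\rho\cdot A^{n-1}$. These positive integers do not depend on $k$.

Let $Q\supset B$ be a maximal parabolic subgroup, and let $\mf u_Q$ be the Lie algebra of its unipotent radical. Consider reductions $E_Q$ of $E$ to $Q$ over open sets whose complement has codimension at least two. The bundle $E$ is {\it stable} if $\deg E_Q(\mf u_Q)<0$ for all such $Q$ and $E_Q$. It is {\it semistable} if the weak inequalities hold. This is Ramanathan's condition; the reductions are not assumed to be equivariant.

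Put $V_Q=\bigwedge^{\dim\mf u_Q}\mf g$. The line $\det\mf u_Q$ defines a morphism $G/Q\to\PP(V_Q)$. It is injective on points, because $Q$ is maximal and the line is not fixed by $G$. For $q\in (G/Q)(k)$, let $v_q$ span the corresponding line, and define
\begin{equation}\label{mu}
\mu(q)=\sum_\rho d_\rho\,\wt_\rho(v_q).
\end{equation}
The following criterion may be compared with the results of \cite{DKBDP} over $\mathbb C$.

\begin{lemma}\label{stability}
A framed toric principal bundle is stable (respectively, semistable) if and only if $\mu(q)<0$ (respectively, $\mu(q)\le0$) for all $Q$ and all $q\in(G/Q)(k)$.
\end{lemma}

\begin{proof}
The constant map $T\to G/Q$ with value $q$ defines a reduction outside codimension two. By \eqref{order}, its degree is $\mu(q)$. It suffices to show that every reduction has degree at most some $\mu(q)$.

Over $T$, the line subbundle $\det E_Q(\mf u_Q)\subset E(V_Q)$ is generated outside codimension two by a Laurent polynomial $s=\sum v_mt^m$ whose coordinates have no common factor. The values of $s$ lie in the closed cone over the image of $G/Q$. Let $m_0$ be a vertex of the Newton polytope of $s$. Then $v_{m_0}$ is a limit of values of $t^{-m_0}s$ along a one-parameter subgroup. So we may write $v_{m_0}=v_q$ for some $q$. By \eqref{order}, the degree of the reduction is at most
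$$
\sum_\rho d_\rho\langle m_0,e_\rho\rangle+\sum_\rho d_\rho\wt_\rho(v_q).
$$
The first sum is the degree of a principal divisor, so it vanishes.
\end{proof}

\section{Toric variety associated to a labelled graph}

We call the points of $G/B$ chambers. For $w\in W$, let $O_w\subset G/B\times G/B$ be the orbit of $(B,wB)$. It is a smooth locally closed subscheme, and $O_1$ is the diagonal. We shall use the following standard consequence of the Bruhat decomposition over $\ZZ$:
\begin{equation}\label{bruhat}
O_w\times_{G/B}O_{w'}\;\xrightarrow{\ \sim\ }\;O_{ww'}
\qquad\text{if }\ \ell(ww')=\ell(w)+\ell(w').
\end{equation}

\begin{defn}
A {\it labelled graph} $\Gamma$ is a finite simple graph, each of whose edges is oriented and labelled by an element of $W$. Its configuration scheme $\Conf(\Gamma)$ parametrizes collections of chambers $(x_v)$, indexed by the vertices, such that $(x_v,x_{v'})\in O_w$ for every edge $v\to v'$ with label $w$.
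\end{defn}

If an edge with label $w$ is replaced by a path with labels $1,\dots,1,w$, then $\Conf(\Gamma)$ does not change. Subdivisions of $\Gamma$ will always be labelled in this way.

\begin{lemma}\label{fan}
Let $\Gamma$ be a labelled graph, and let $n\ge4$. There exist a subdivision $\Gamma'$ of $\Gamma$, a smooth projective fan $\Sigma$ in $\ZZ^n$, and distinct rays $\rho_v$ indexed by the vertices of $\Gamma'$, with the following properties.
\begin{enumerate}
\item A set of at least two rays $\rho_v$ lies in a cone of $\Sigma$ if and only if it corresponds to an edge of $\Gamma'$.
\item The remaining rays positively span $\mathbb R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one rational vector for each vertex of $\Gamma$, and $n+1$ further rational vectors that positively span $\mathbb R^n$. Choose them so that any four are linearly independent. Take the rays through all these vectors, and the two-dimensional cones given by the edges of $\Gamma$. These cones meet only along common faces.

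Choose an essential finite arrangement of rational hyperplanes through the origin such that each of these cones is a union of cones of the arrangement. The fan of the arrangement is projective, being the normal fan of a zonotope. Make it smooth by star subdivisions. Then take the barycentric subdivision, using the sums of the primitive generators of the cones. The resulting fan $\Sigma$ is smooth and projective.

The cone over $\Gamma$ is now the support of a subfan, which defines $\Gamma'$. After barycentric subdivision, a subcomplex contains every simplex whose vertices it contains. This gives (1). The $n+1$ extra rays give (2).
\end{proof}

Let $\delta$ be the sum of the positive coroots, so that $P(\delta)=B$. Choose a positive integer $n_v$ for each vertex of $\Gamma'$, and write $e_v$ for the generator of $\rho_v$. We define a type by giving $\psi_\sigma$ on the basis of $N$ formed by the generators of $\sigma$.
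\begin{itemize}
\item If $\sigma$ contains the rays of an edge $v\to v'$ with label $w$, put $\psi_\sigma(e_v)=n_v\delta$ and $\psi_\sigma(e_{v'})=n_{v'}w\delta$.
\item If $\sigma$ contains just one ray $\rho_v$, put $\psi_\sigma(e_v)=n_v\delta$.
\item Send every generator that is not of the form $e_v$ to zero.
\end{itemize}

\begin{lemma}\label{realize}
For every choice of the integers $n_v$, there is a $G$--equivariant isomorphism $M(\psi)\cong\Conf(\Gamma)$.
\end{lemma}

\begin{proof}
We have $F_{\rho_v}=G/B$, and $F_\rho=\Spec\ZZ$ for the other rays. A maximal cone that contains an edge with label $w$ has $G/Q_\sigma=O_w$. The other maximal cones impose no condition. Now apply Lemma \ref{flags}.
\end{proof}

\section{Labelled graph associated to a projective scheme}

Assume now that $G$ has a simple factor of rank at least two. Fix simple roots $\alpha,\beta$ such that $\alpha+\beta$ is a root, and let $r$ be the number of simple roots.

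Let $Z$ be a closed subscheme of a projective space over $\ZZ$. After a Veronese embedding, $Z\subset\PP^m$ is defined by quadratic forms with integer coefficients. Embed $\PP^m$ diagonally in $\PP^m\times\PP^m$, with coordinates $a_0,\dots,a_m$ and $b_0,\dots,b_m$. Then $Z$ is defined by finitely many bilinear forms: the forms $a_ib_j-a_jb_i$, and one form $\sum c_{ij}a_ib_j$ for each quadratic equation $\sum c_{ij}a_ia_j$.

Take one more variable $z_\gamma$ for each simple root $\gamma\ne\alpha,\beta$. Thus each simple root has a {\it block} of variables, namely $(a_i)$, $(b_j)$ or $(z_\gamma)$. Let
$$
C\subset\Af^{m+1}\times\Af^{m+1}\times\Af^{r-2}
$$
be defined by the above bilinear forms. Let $H$ act on the block of $\gamma$ through the character $\gamma$. Let $C^\circ\subset C$ be the open set on which no block is zero. The simple roots identify $H/Z(G)$ with $\GG_m^r$. Therefore
\begin{equation}\label{torsor}
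C^\circ\longrightarrow Z\quad\text{is a principal $H/Z(G)$--bundle.}
\end{equation}

We build a labelled graph $\Gamma$, beginning with an edge $o\to o'$ labelled $w_0$. As $O_{w_0}=G/H$, the configuration scheme will be $G\times^HC'$, where $C'$ is the subscheme on which $(x_o,x_{o'})=(B,w_0B)$. We work on $C'$, with points in an arbitrary ring.

A {\it cell} consists of a vertex $v$ and of further vertices $v_w$, $w\in W$, together with the edges
$$
o\xrightarrow{\ w_0\ }v,\qquad o\xrightarrow{\ w\ }v_w\xrightarrow{\ w^{-1}w_0\ }v .
$$
The first edge says that $x_v=gw_0B$ for a unique $g\in U$. We call $g$ the {\it value} of the cell. By \eqref{bruhat}, the other edges say exactly that $x_{v_w}=gwB$. So a cell contributes a free element of $U$, and the $x_{v_w}$ are the chambers of the apartment of $gHg^{-1}$. We complete $o'$ to a cell, called the base cell. Its value is $1$.

For a simple root $\gamma$, let $p_\gamma:U\to\GG_a$ be the homomorphism that sends $u_\gamma(t)$ to $t$ and kills the other root subgroups.

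\begin{lemma}\label{relations}
Let two distinct cells have values $g$ and $g'$. Each of the following closed conditions can be imposed by adding edges with label $1$:
\begin{enumerate}
\item $g=g'$;
\item $p_\gamma(g)=p_\gamma(g')$, for a given simple root $\gamma$;
\item $g^{-1}g'\in U_\gamma$, for a given positive root $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge with label $1$ between $v_w$ and $v'_w$ says that $g^{-1}g'\in U\cap wBw^{-1}$. For $w=w_0$ this is (1), and for $w=s_\gamma$ it is (2).

For (3), use all $w$ with $w^{-1}\gamma>0$. In root coordinates on $U$, the subgroup $U\cap wBw^{-1}$ is defined by the vanishing of the coordinates $\gamma'$ with $w^{-1}\gamma'<0$. For each positive root $\gamma'\ne\gamma$, there is a Weyl chamber on which $\gamma$ is positive and $\gamma'$ is negative. Hence the scheme-theoretic intersection of these subgroups is $U_\gamma$.
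\end{proof}

For each variable $t$ in the block of a simple root $\gamma$, add a cell. Apply Lemma \ref{relations}(3) to this cell and the base cell, so that its value is $u_\gamma(t)$. These cells, together with the base cell, will be called the {\it primary cells}. At this stage $C'$ is the ambient affine space of $C$, with the same action of $H$.

\begin{lemma}\label{encode}
Further cells and edges can be added so that $C'=C$. The resulting graph satisfies $\Conf(\Gamma)\cong G\times^HC$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_s$ be the positive roots other than $\alpha$, $\beta$ and $\alpha+\beta$. The product $U'=U_{\gamma_1}\cdots U_{\gamma_s}$ is a closed normal subgroup of $U$, and its elements factor uniquely in this order. Since $\beta-\alpha$ is not a root, Chevalley's commutator formula gives
\begin{equation}\label{comm}
u_\alpha(a)u_\beta(b)u_\alpha(-a)u_\beta(-b)\equiv u_{\alpha+\beta}(\varepsilon ab)\pmod{U'},
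\end{equation}
where $\varepsilon=\pm1$ is independent of $a$ and $b$. In particular, the coefficient is a unit in every characteristic.

Let $f$ be one of the bilinear equations of $C$. Write it as a sum of $l$ terms $\pm a_ib_j$, with repetitions. Add cells with values $g_1,\dots,g_{4l+s}$, and let $g_0=1$ be the value of the base cell.

Use four consecutive cells for each term of $f$. For a term $a_ib_j$, prescribe successively the pairs
$$
(\gamma,t)=(\alpha,a_i),\ (\beta,b_j),\ (\alpha,0),\ (\beta,0).
$$
For a term $-a_ib_j$, prescribe
$$
(\gamma,t)=(\beta,b_j),\ (\alpha,a_i),\ (\beta,0),\ (\alpha,0).
$$
If the $k$-th pair is $(\gamma,t)$, impose the conditions
$$
g_{k-1}^{-1}g_k\in U_\gamma,\qquad p_\gamma(g_k)=t.
$$
This is possible by Lemma \ref{relations}, because $t$ is the image under $p_\gamma$ of the value of a primary cell. These conditions say exactly that
$$
g_k=g_{k-1}\,u_\gamma\big(t-p_\gamma(g_{k-1})\big).
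$$
So they determine $g_1,\dots,g_{4l}$, and they put no condition on the variables. Each group of four steps multiplies by the commutator in \eqref{comm} or by its inverse. Hence
$$
g_{4l}\equiv u_{\alpha+\beta}\big(\varepsilon f(a,b)\big)\pmod{U'}.
$$

Finally impose $g_{4l+j-1}^{-1}g_{4l+j}\in U_{\gamma_j}$ for $1\le j\le s$, and $g_{4l+s}=1$. These conditions can be satisfied if and only if $g_{4l}\in U'$, that is, if and only if $f(a,b)=0$. The solution is then unique.

The argument holds over every ring. So the new cells replace $C'$ by its closed subscheme $f=0$. Repeating the construction for each equation proves the lemma.
\end{proof}

\section{Universality of the moduli spaces}

Apply Lemma \ref{fan} to the graph of Lemma \ref{encode}. Let $A$ be any ample divisor on the resulting toric scheme $X$, and write $d_v$ for the degree of the divisor of $\rho_v$. Let $K$ be a positive integer divisible by all $d_v$. Define the type $\psi$ by choosing
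\begin{equation}\label{choice}
n_v=
\begin{cases}
K^2/d_v &\text{if $v$ is one of the $|W|$ apartment vertices of a primary cell,}\\
K/d_v &\text{if $v=o'$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Here the apartment vertices of a cell are those denoted above by $v_w$; the vertex $o'$ is not among them. By Lemmas \ref{realize} and \ref{encode}, we have $M(\psi)=G\times^HC$.

\begin{lemma}\label{weights}
If $K$ is sufficiently large, then the bundle defined by a geometric point of $C$ is stable when the point lies in $C^\circ$, and is not semistable otherwise.
\end{lemma}

\begin{proof}
For $q\in G/Q$ and a chamber $gB$, let $\omega(gB,q)$ be the least weight of $\delta$ in $g^{-1}v_q$. By \eqref{mu} and \eqref{choice},
$$
\mu(q)=K^2\mu_2(q)+K\mu_1(q)+\mu_0(q),
$$
where
$$
\mu_2(q)=\sum_g\sum_{w\in W}\omega(gwB,q),\qquad \mu_1(q)=\omega(w_0B,q).
$$
Here $g$ runs over the values of the primary cells. The numbers $\mu_0,\mu_1,\mu_2$ are integers. They are bounded independently of $K$, of $q$, of the point of $C$ and of the field. So, for large $K$, the sign of $\mu$ is that of $\mu_2$ if $\mu_2\ne0$. It is that of $\mu_1$ if $\mu_2=0$ and $\mu_1\neq0$.

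Fix $g$, and let $\nu$ be any $H$--weight occurring in $g^{-1}v_q$. Then
$$
\sum_w\omega(gwB,q)\le\sum_w\langle\nu,w\delta\rangle=0.
$$
Equality holds if and only if all weights occurring in $g^{-1}v_q$ have the same pairing with every $w\delta$. These weights lie in the root lattice, and the $w\delta$ span the space of coroots. Thus equality means that only one weight occurs, that is, $q$ is fixed by $gHg^{-1}$.

Consequently $\mu_2(q)\le0$, with equality if and only if $q$ is fixed by the tori of all primary cells. If $t\ne0$, then $H$ and $u_\gamma(t)Hu_\gamma(-t)$ generate $HU_\gamma$. So $\mu_2(q)=0$ if and only if $q$ is fixed by $H$, and by $U_\gamma$ for every simple root $\gamma$ whose block is nonzero.

Suppose that no block is zero. The only point of $G/Q$ fixed by $H$ and by all simple root subgroups is the base point. At that point $v_q$ has weight $\chi$, the sum of the roots of $\mf u_Q$, and
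$$
\mu_1(q)=\langle\chi,w_0\delta\rangle=-\langle\chi,\delta\rangle<0.
$$
Hence $\mu(q)<0$ for all $q$, and the bundle is stable by Lemma \ref{stability}.

Suppose that the block of $\gamma$ is zero. Let $q$ correspond to the maximal parabolic subgroup that contains $w_0Bw_0^{-1}$ and the subgroups $U_{\gamma'}$ for all simple roots $\gamma'\ne\gamma$. Then $\mu_2(q)=0$. The weight of $v_q$ is a nonempty sum of negative roots, so $\mu_1(q)>0$. Thus $\mu(q)>0$, and the bundle is not semistable.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a split reductive group with a simple factor of rank at least two, and let $n\ge4$. Let $Z$ be a projective scheme over $\ZZ$, or an affine scheme of finite type over $\ZZ$. Then there is a smooth projective toric scheme $X$ of relative dimension $n$ such that, for every ample divisor on $X$, there is a type $\psi$ with the following properties.
\begin{enumerate}
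\item Every semistable toric principal $G$--bundle of type $\psi$ is stable. In the affine case, every bundle of type $\psi$ is stable.
\item The stable locus $M^s(\psi)$ of the framed moduli scheme is a principal $G/Z(G)$--bundle over $Z$.
\end{enumerate}
Thus the stack $\mc M^s(\psi)$ of stable toric principal $G$--bundles of type $\psi$ is a $Z(G)$--gerbe over $Z$, and $Z$ is its coarse moduli space. If $G$ is adjoint, then $Z$ is a fine moduli space.
\end{theorem}

\begin{proof}
Let $Z$ be projective. By Lemma \ref{weights}, the stable and semistable loci both equal $G\times^HC^\circ$. By \eqref{torsor}, this is a principal $G/Z(G)$--bundle over $Z$.

If $Z$ is affine, write it as the open set $a_0\ne0$ in a projective scheme $\overline Z\subset\PP^m$ defined by quadratic forms. Take the graph for $\overline Z$. For each simple root $\gamma$, consider the base cell and the cell of the first variable $t$ in the block of $\gamma$. Join their vertices of index $s_\gamma$ by an edge with label $s_\gamma$. The corresponding chambers are $s_\gamma B$ and $u_\gamma(t)s_\gamma B$, so this edge says that $t$ is invertible. The new edges replace $C$ by the inverse image of $Z$ in $C^\circ$. The rest of the proof applies to the new graph without change.
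\end{proof}

\begin{theorem}\label{rankone}
Suppose that every simple factor of $G$ has rank one. Then $M(\psi)$ and $\mc M(\psi)$ are smooth over $\ZZ$, for every smooth complete fan and every type $\psi$.
\end{theorem}

\begin{proof}
Each $F_\rho$ is a product of projective lines, one for each simple root that is nonzero on $\psi_\sigma(e_\rho)$. The condition of Lemma \ref{flags} for a cone $\sigma$ is a separate condition for each simple root $\gamma$. It requires the points of $\PP^1$ attached to two rays to be equal if $\gamma\circ\psi_\sigma$ has the same nonzero sign on them, and to be disjoint if the signs are opposite. The equalities define a diagonal in a power of $\PP^1$, which is again a power of $\PP^1$. The remaining conditions are open.
\end{proof}

\begin{corollary}
Moduli of toric principal $G$--bundles on smooth projective toric varieties satisfy Murphy's law if and only if $G$ has a simple factor of rank at least two. In that case stable bundles on fourfolds suffice.
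\end{corollary}

\begin{remark}\label{dimension}
Let $X$ be a smooth projective toric surface in characteristic zero, and let $E$ be stable. Then $\ad E$ is semistable of degree zero \cite{RR}, while $K_X$ has negative degree. So $H^2(X,\ad E)=0$ by Serre duality, and $\mc M^s(\psi)$ is smooth. The bound $n\ge4$ in Theorem \ref{main} is therefore within one of being optimal. Our proof uses it only in Lemma \ref{fan}, to accommodate graphs that are not planar.
\end{remark}

\section{Forgetting the equivariant structure}

For a smooth projective scheme $Y$ over $\ZZ$, let $\Bun_G(Y)$ be the algebraic stack of all principal $G$--bundles on $Y$.

\begin{theorem}\label{ordinary}
Let $G$ and $Z$ be as in Theorem \ref{main}. There is a polarized smooth projective toric sixfold $Y$ over $\ZZ$ such that $\Bun_G(Y)$ has an open substack which consists of stable bundles and is a $Z(G)$--gerbe over $Z$.
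\end{theorem}

\begin{proof}
Take $X$, $A$ and $\psi$ as constructed for Theorem \ref{main}, with $n=4$. Only finitely many characters of $T$ occur in the groups $H^i(X,\ad E)$ as $E$ runs over the geometric points of $M^s(\psi)$. Indeed, consider the graded \v{C}ech complex of the universal adjoint bundle. Its terms are flat over $M^s(\psi)$ and its cohomology is coherent. So all but finitely many graded pieces are acyclic, and they remain acyclic after base change. Choose a cocharacter $\theta:\GG_m\to T$ that pairs nontrivially with each nonzero character that occurs.

Let $D=\PP^1\times\PP^1$, and let $\mc P\to D$ be the principal $\GG_m$--bundle of $\mc O(1,-1)$. Using $\theta$, put
$$
Y=\mc P\times^{\GG_m}X,\qquad E_Y=\mc P\times^{\GG_m}E,
$$
and let $\pi:Y\to D$ be the projection. Then $Y$ is a smooth projective toric sixfold, and $E_Y$ is a toric bundle on it. Its filtrations along the invariant divisors that dominate $D$ are those of $E$. Its filtrations along the other four invariant divisors are trivial. We shall show that $E\mapsto E_Y$ is an open immersion $\mc M^s(\psi)\to\Bun_G(Y)$.

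By Lemma \ref{fan}(2), the rays of $Y$ with trivial filtration positively span its cocharacter space. Let $Y_0$ be the union of the open orbit and the orbits of these rays. Over any base, every regular function on $Y_0$ comes from the base. A framing trivializes $E_Y$ over $Y_0$. So any isomorphism $E_Y\to E'_Y$ is given there by a constant element of $G$, because $G$ is affine. This element carries the filtrations of $E$ to those of $E'$. Hence the isomorphism comes from a unique equivariant isomorphism $E\to E'$, and our functor is fully faithful.

Next fix a geometric point $E$. Each sheaf $R^i\pi_*\ad E_Y$ is a direct sum of line bundles $\mc O(a,-a)$. By the choice of $\theta$, the summands with $a=0$ correspond to $H^i(X,\ad E)^T$. The preceding argument on $Y_0$, applied to a fiber of $\pi$, shows that $T$ acts trivially on $H^0(X,\ad E)$. We also have
$$
H^1(D,\mc O)=H^2(D,\mc O)=0,\qquad H^0(D,\mc O(a,-a))=0\ \text{ for }a\ne0.
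$$
The Leray spectral sequence now shows that restriction to a fiber gives
\begin{equation}\label{tangent}
H^1(Y,\ad E_Y)\cong H^1(X,\ad E)^T.
\end{equation}

Consider a small extension of Artin local rings, possibly of mixed characteristic. Taking $T$--invariants is exact. So the obstruction to lifting a toric bundle lies in $H^2(X,\ad E)^T$, which injects into $H^2(X,\ad E)$. If the associated bundle on $Y$ lifts, then restriction to a fiber shows that this obstruction vanishes. The equivariant lifts on $X$ and the lifts on $Y$ are then torsors under the two sides of \eqref{tangent}. Thus every lift on $Y$ comes from an equivariant lift on $X$. Our morphism is therefore smooth. Being also a monomorphism, it is an open immersion.

It remains to choose the polarization. A linearization of $A$ gives a $\pi$--ample divisor $A'$ on $Y$. Put $A_Y=A'+c\,\pi^*\mc O(1,1)$, with $c$ large. The divisor of $Y$ that corresponds to $D_\rho$ has degree $20c^2d_\rho+O(c)$. Only finitely many integer vectors $(\wt_\rho(v_q))_\rho$ can occur. So, for large $c$, all the strict inequalities of Lemma \ref{stability} remain valid on $Y$, and every $E_Y$ is stable.
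\end{proof}

For example, take $Z=\Spec\ZZ/p^m$. For every such $G$, every prime $p$ and every $m\ge1$, we obtain a stable principal $G$--bundle on a toric sixfold over $\overline{\mathbb F}_p$. It lifts to the same toric scheme over the Witt vectors of length $m$, but not over those of length $m+1$.

\begin{thebibliography}{DKBDP}

\bibitem[BDP]{BDP} I. Biswas, A. Dey and M. Poddar, Tannakian classification of equivariant principal bundles on toric varieties, Transform. Groups 25 (2020).

\bibitem[DKBDP]{DKBDP} J. Dasgupta, B. Khan, I. Biswas, A. Dey and M. Poddar, Classification, reduction, and stability of toric principal bundles, Transform. Groups 30 (2025), 1083--1133.

\bibitem[HK]{HK} S. Huang and K. Kaveh, Moduli of toric principal bundles, arXiv:2604.08929.

\bibitem[KaM]{KaM} M. Kapovich and J. Millson, On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties, Publ. Math. IH\'ES 88 (1998), 5--95.

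\bibitem[KM]{KM} K. Kaveh and C. Manon, Toric principal bundles, piecewise linear maps and Tits buildings, Math. Z. 302 (2022).

\bibitem[Kly]{Kly} A. A. Klyachko, Equivariant bundles on toral varieties, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[N{\o}d]{Nod} B. I. U. N{\o}dland, Murphy's law for toric vector bundles on smooth projective toric varieties, Arch. Math. (Basel), 2021.

\bibitem[Pay]{Pay} S. Payne, Moduli of toric vector bundles, Compos. Math. 144 (2008), 1199--1213.

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, Some remarks on the instability flag, Tohoku Math. J. 36 (1984), 269--291.

\bibitem[Rei]{Rei} M. Reineke, Every projective variety is a quiver Grassmannian, Algebr. Represent. Theory 16 (2013), 1313--1314.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, Sch\'emas en groupes, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Vak]{Vak} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006), 569--590.

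\end{thebibliography}

\end{document}
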